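\documentclass[a4paper,12pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\title[Representations Induced from Closed Subgroups]
{Representations Induced from Closed Subgroups of Algebraic Groups over $\bar{\mathbb F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb{C}}
\def\ind{\operatorname{Ind}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Irr{\operatorname{Irr}}
\def\tr{\operatorname{tr}}
\def\fa{\mathfrak{a}}
\def\ep{\varepsilon}
\def\cH{\mathcal{H}}

\begin{document}
\baselineskip=17pt
\begin{abstract}
Let $G$ be a linear algebraic group over $\bar{\mathbb F}_p$. For every closed subgroup $H$ and every finite dimensional complex representation $V$ of $H$, we decide whether $\C G\otimes_{\C H}V$ is irreducible, of finite length, or noetherian, and we find its composition factors when the length is finite. For reductive $G$ we deduce that Gelfand-Graev modules with a central character are irreducible, and we classify the irreducible modules in which a maximal torus or a maximal unipotent subgroup stabilizes a line.
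\end{abstract}

\maketitle

Xi [X] proposed to study the abstract representations of a reductive group $G$ over $\bar{\mathbb F}_p$ through the modules $\ind_H^GV=\C G\otimes_{\C H}V$. For a Borel subgroup $H$ these modules are now well understood. The Steinberg module is irreducible ([X], extended in [Y] and [PS]), and Chen and Dong [CD] found all composition factors of the principal series. Much less is known for other subgroups. The Gelfand-Graev modules were defined in [X, \S4], where their decomposition was left open. Dong classified the irreducible modules with a line stable under a maximal torus when $G=SL_2$ ([D1], and [D4] in cross characteristic). Certain modules of affine groups were treated by Brookes and Evans [BE] and by Passman and Zalesski\u\i\ [PZ].

Here we treat all closed subgroups $H$ of all linear algebraic groups $G$ over $\bar{\mathbb F}_p$. Let $V$ be a finite dimensional complex representation of $H$. Consider the pairs $(K,\eta)$ in which $K\supseteq H^\circ$ is a closed connected subgroup and $\eta$ is a character of $K$ whose restriction to $H\cap K$ occurs in $V$. We prove that $\ind_H^GV$ is noetherian exactly when each such $K$ has finite index in the normalizer of $(K,\eta)$. It has finite length exactly when, in addition, there are finitely many such pairs. The composition factors and their multiplicities are then given by a formula involving only finite dimensional representations (Theorem \ref{main}). We also obtain a necessary and sufficient condition for irreducibility (Theorem \ref{mackey}).

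Section 1 contains the notation. Section 2 contains the fact on which everything rests: over a large finite field, the eigenspaces of finitely many connected subgroups are the images of commuting idempotents of the group algebra (Theorem \ref{idem}). In Section 3 we deduce that the submodules of an arbitrary $G$-module are determined by their images in certain quotients indexed by pairs (Theorem \ref{detect}). The main theorems are proved in Section 4.

The next two sections concern reductive groups. In Section 5 we decompose the Gelfand-Graev modules and classify the irreducible modules with a line stable under a maximal unipotent subgroup. In Section 6 we classify those with a line stable under a maximal torus. They all come from the principal series if and only if every simple factor of $G$ has type $A$. We also prove two conjectures of Dong [D3] on tensor products. Section 7 gives a canonical decomposition of unitary representations, and Section 8 lists what remains open.

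Several ideas are borrowed. Angles between spaces of fixed vectors have been estimated for particular subgroups in work on property (T) and on expanders, see [DJ, KO, CK]. The use of the Lang-Weil estimate to control a spectrum comes from Tao's algebraic regularity lemma [Ta], and the smoothing effect of repeated convolution is a theme of [GH]. The quotients of Section 3 imitate the Brauer construction [Br]. The passage from commuting projections to induced representations in Section 7 follows [Ts] and [BJJ], which deal with infinite permutation groups.

\section{Pairs and Induced Modules}

\subsection{}\label{conv} Throughout, $k=\bar{\mathbb F}_p$ and $G$ is a closed subgroup of some $GL_d(k)$, not necessarily connected. Modules are complex representations of abstract groups. A character is any homomorphism to $\C^*$; its values are roots of unity. Put $q_n=p^{n!}$, and for a subgroup $H$ of $G$ put $H_n=H\cap GL_d(\mathbb F_{q_n})$. Thus $H$ is the increasing union of the finite groups $H_n$. We use two standard facts.

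(a) [Bo, 2.2] The images of a family of morphisms from irreducible varieties to $G$, each image containing $1$, generate a closed connected subgroup. This subgroup is a product of finitely many of the images and their inverses.

(b) [LW] If $Z$ is a nonempty variety over $k$ with $c$ irreducible components of maximal dimension, then $|Z(\mathbb F_{q_n})|=(c+o(1))q_n^{\dim Z}$ as $n\to\infty$. The fibres $Z'$ of a fixed morphism satisfy $|Z'(\mathbb F_{q_n})|\le Cq_n^{\dim Z'}$ for large $n$, with one constant $C$.

\subsection{}\label{pairs} A {\it pair} $x=(H_x,\chi_x)$ consists of a closed connected subgroup $H_x$ of $G$ and a character $\chi_x$ of $H_x$. Put $\dim x=\dim H_x$. We write $x\le y$ if $H_x\subseteq H_y$ and $\chi_y$ extends $\chi_x$. By \ref{conv}(a), a set $I$ of pairs which has an upper bound has a least upper bound $\bigvee I$. If $z\not\le y$ and $y\vee z$ exists, then $\dim(y\vee z)>\dim y$.

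The group $G$ acts on pairs by conjugation. Let $N(x)$ be the stabilizer of $x$. We call $x$ {\it rigid} if $N(x)/H_x$ is finite.

For a $G$-module $V$ let $V^x$ be the space of vectors on which $H_x$ acts by $\chi_x$. It is killed by the left ideal $\fa_x$ of $\C G$ generated by the elements $h-\chi_x(h)$, $h\in H_x$. Put
$$P_x=\ind_{H_x}^G\chi_x=\C G/\fa_x,$$
and let $1_x\in P_x$ be the image of $1$. Let $I$ be a finite set of pairs.

(a) {\it The sum $\sum_{x\in I}\fa_x$ equals $\fa_y$ if $y=\bigvee I$ exists, and equals $\C G$ otherwise.}

Indeed, if the image of $1$ in the quotient by this sum is nonzero, then it spans a line stable under the group generated by the $H_x$.

For a $G_n$-module $V$ let $V^{x,n}$ be the space of vectors on which $(H_x)_n$ acts by $\chi_x$, and put $V^{I,n}=\bigcap_{x\in I}V^{x,n}$. An expression for an element of $\sum\fa_x$ involves only finitely many elements of $G$. So (a) has the following consequence.

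(b) {\it Let $\Gamma$ be a finite subgroup of $G$. For large $n$ the following holds for all $G_n$-modules $V$. If $y=\bigvee I$ exists, then $H_y\cap\Gamma$ acts on $V^{I,n}$ by $\chi_y$. Otherwise $V^{I,n}=0$.}

\subsection{Lemma.}\label{closed} (a) The group $N(x)$ is closed for every pair $x$.

(b) A finite dimensional module of a closed subgroup $H$ is semisimple, and its restriction to $H^\circ$ is a sum of characters.

Proof. Let $K$ be closed and connected, and let $\Lambda$ be any subgroup of $K$. By \ref{conv}(a), $\Lambda$ contains a largest closed connected subgroup $R$. For $g\in N_G(K)$ the commutators $[g,h]$, $h\in K$, generate a closed connected subgroup, so they all lie in $\Lambda$ if and only if they all lie in $R$. This is a closed condition on $g$. Taking $K=H_x$ and $\Lambda=\ker\chi_x$ we get (a).

In (b), the image of $\C H$ in the endomorphism algebra of the module is the image of some $\C H_n$. This gives semisimplicity. Now let $H$ be connected and let $\rho:H\to GL(V)$ be irreducible and finite dimensional. We must show that $\rho(H)$ is commutative. By the first paragraph, the centre of any abstract quotient of $H$ has closed preimage in $H$. Hence

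$(*)$ a quotient of $H$ whose centre has finite index is commutative.

By the Jordan-Schur theorem, the periodic linear group $\rho(H)$ has a commutative normal subgroup of finite index. The quotient is commutative by $(*)$. So $\rho(D)$ is commutative, where $D=[H,H]$. The group $D$ is closed and connected, and $H$ permutes its finitely many eigenspaces in $V$. By (a) each of them is $H$-stable, so $D$ acts by scalars. Therefore each $\rho(h)$ is an eigenvector for the conjugation action of $H$ on $\End(V)$. Two elements of $\rho(H)$ with the same eigencharacter are congruent modulo the centre of $\rho(H)$. So this centre has finite index, and $(*)$ applies. \qed

\subsection{}\label{grading} Let $F=\ind_H^GV$ with $H$ closed and $V$ finite dimensional. By Lemma \ref{closed}, $V$ is the direct sum of its eigenspaces $V^x$ with $H_x=H^\circ$. For a pair $z$, let $F[z]$ be the sum of the spaces $g\otimes V^x$ with $H_x=H^\circ$ and $gx=z$. Then
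$$F=\bigoplus_zF[z],\qquad gF[z]=F[gz],\qquad F[z]\subseteq F^z.$$
The projection of $f\in F$ to $F[z]$ is called its {\it $z$-component}. The support in $G/H$ of an eigenvector of a closed connected subgroup is finite and stable under that subgroup, so it consists of fixed points. Hence for every pair $x$ we have
\begin{equation}\label{eigen}
F^x=\bigoplus_{z\ge x}F[z].
\end{equation}

Let $y$ be rigid. The $N(y)$-modules on which $H_y$ acts by $\chi_y$ are the modules of a twisted group algebra of the finite group $N(y)/H_y$, so they are semisimple. Let $\Irr(y)$ be the finite set of irreducible ones. For $E\in\Irr(y)$ put
$$\Delta(y,E)=\ind_{N(y)}^GE.$$
Then $\Delta(y,E)[y]=E$. A decomposition of the $N(y)$-module $P_y[y]$ into irreducible modules decomposes $P_y$ into modules $\Delta(y,E)$, and every $E\in\Irr(y)$ occurs.

\subsection{Lemma.}\label{nonrigid} If $y$ is not rigid, then every nonzero cyclic $N(y)$-submodule of $P_y[y]$ is decomposable.

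Proof. The module $P_y[y]$ is the regular module of a twisted group algebra $D$ of $N(y)/H_y$. This algebra is the union of semisimple twisted group algebras $D_n$ of the finite groups $\Lambda_n=N(y)_n/(H_y)_n$, and it is free over each $D_n$. Let $0\ne v\in D_m$. For large $n$ we have
$$\dim D_nv\ge[\Lambda_n:\Lambda_m]>|\Lambda_n|^{1/2}.$$
So $D_nv$ is reducible, hence decomposable. The same then holds for $Dv=D\otimes_{D_n}D_nv$. \qed

\subsection{Lemma.}\label{growth} Let $0\ne f\in P_y$, and let $z_1,\dots,z_r$ be pairs with $\dim z_i>\dim y$. Then $af\ne0$ for some $a\in\bigcap_i\fa_{z_i}$.

Proof. Suppose not. Then the annihilator of $(1_{z_1},\dots,1_{z_r})$ kills $f$, so
$$\dim\C G_nf\le\sum_i[G_n:(H_{z_i})_n].$$
For large $n$ the support of $f$, of size $s$ say, lies in $G_n/(H_y)_n$. Choose a basis of $\C G_nf$ consisting of translates of $f$. Their supports cover $G_n/(H_y)_n$, so $\dim\C G_nf\ge[G_n:(H_y)_n]/s$. The two bounds contradict \ref{conv}(b). \qed

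\section{Commuting Idempotents}

\subsection{} Give $\C G_n$ the operator norm of the regular representation $\ell^2(G_n)$. For a pair $x$ put
$$e_{x,n}=|(H_x)_n|^{-1}\sum_{h\in(H_x)_n}\chi_x(h)^{-1}h.$$
This is the self-adjoint idempotent whose image in every $G_n$-module $V$ is $V^{x,n}$. For a finite set $I$ of pairs there is likewise a self-adjoint idempotent $e_{I,n}$ with image $V^{I,n}$. If the characters $\chi_x|_{(H_x)_n}$, $x\in I$, extend to a character of the group generated by the $(H_x)_n$, then $e_{I,n}$ is the idempotent of that character. Otherwise it is zero.

\subsection{Proposition.}\label{angle} Let $x_1,\dots,x_r$ be pairs and $I=\{x_1,\dots,x_r\}$. Then
$$\lim_{n\to\infty}\|e_{x_1,n}\cdots e_{x_r,n}-e_{I,n}\|=0.$$

Proof. Write $x_i=(K_i,\chi_i)$. We first reduce to trivial characters. Let $G'=G\times K_1\times\dots\times K_r$, embedded block diagonally. Let $K_i'\subseteq G'$ be the diagonal copy of $K_i$ in the factors $G$ and $K_i$. The map
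$$(g,h_1,\dots,h_r)\mapsto\chi_1(h_1)^{-1}\cdots\chi_r(h_r)^{-1}g$$
defines a $*$-homomorphism $\C G'_n\to\C G_n$, which does not increase norms. It sends the average over $(K'_i)_n$ to $e_{x_i,n}$, and the projection onto the common invariants of these groups to $e_{I,n}$. So we may assume that all $\chi_i$ are trivial.

Let $L$ be the closed connected group generated by the $K_i$. Let $\Lambda_n\subseteq L_n$ be generated by the $(K_i)_n$. Write $e_i=e_{x_i,n}$ and $e=e_{I,n}$, so that $e$ is the average over $\Lambda_n$. Put
$$a=e_1\cdots e_r,\qquad t=a^*a.$$
We may compute norms on $\ell^2(L_n)$. The eigenvalues of $t$ lie in $[0,1]$, and $ae=ea=e$. Hence $\|a-e\|^2=\|t-e\|$, and we must show that the eigenvalues of $t$ on $\ker e$ tend uniformly to $0$.

{\it Step 1. A bound for the powers of $t$.} Put
$$Y=K_r\times\dots\times K_1\times K_1\times\dots\times K_r,$$
and let $\mu_m:Y^m\to L$ be the multiplication map. Then $t^m$, regarded as a function on $L_n$, is the image under $\mu_m$ of the uniform probability measure on $Y^m(\mathbb F_{q_n})$. Choose $s\ge1$ such that $\mu_s$ is surjective. Over a dense open subset $L'$ of $L$ its fibres have dimension $s\dim Y-\dim L$. The preimage of $L-L'$ is a proper closed subset of the irreducible variety $Y^s$.

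Write $t^s=\nu+\omega$, with $\nu$ supported in $L'$ and $\omega$ supported in $L-L'$. By \ref{conv}(b) there is a constant $C$ such that, for large $n$,
\begin{equation}\label{split}
\max\nu\le C/|L_n|,\qquad\sum_g\omega(g)\le C/q_n.
\end{equation}
Take $j=\dim L+1$ in the identity
$$t^{sj}=\omega^j+\sum_{i=0}^{j-1}\omega^i\,\nu\,t^{s(j-1-i)}.$$
Convolution with a nonnegative function of total mass at most $1$ does not increase the maximum. Therefore $\max t^m=O(1/|L_n|)$ for all $m\ge sj$.

{\it Step 2. The eigenvalues are near $0$ or $1$.} Fix $m\ge sj$. By \ref{conv}(b), the trace of $t^m$ on $\ell^2(L_n)$ is
$$|L_n|\,t^m(1)=\frac{|L_n|\,|\mu_m^{-1}(1)(\mathbb F_{q_n})|}{|Y(\mathbb F_{q_n})|^m}=(c_m+o(1))\,q_n^{d_m},$$
where $c_m$ and $d_m$ are integers and $c_m>0$. The trace is at least $1$, and it is bounded by Step 1. So $d_m=0$ and $\tr t^m\to c_m$. The positive integers $c_m$ do not increase with $m$, so we can fix $m$ with $c_m=c_{m+1}$. Every eigenvalue $\lambda$ of $t$ then satisfies
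\begin{equation}\label{near}
\lambda^m(1-\lambda)\le\tr t^m-\tr t^{m+1}=o(1).
\end{equation}

{\it Step 3. On $\ker e$ they are not near $1$.} The support $S$ of $t^s$ is a symmetric generating set of $\Lambda_n$ which contains $1$. By (\ref{split}) we have $|S|\ge|L_n|/(2C)$ for large $n$. When $g$ runs over every third vertex of a geodesic in the Cayley graph of $(\Lambda_n,S)$, the sets $gS$ are disjoint. So this graph has diameter at most $6C$. Hence there is a number $b$, independent of $n$, such that every element of $\Lambda_n$ is a product of at most $b$ elements of the groups $(K_i)_n$.

Let $v$ be a unit vector with $ev=0$ and $tv=\lambda v$. Put $v_{r+1}=v$ and $v_i=e_iv_{i+1}$. Then
$$\sum_i\|v_{i+1}-v_i\|^2=1-\|av\|^2=1-\lambda,$$
so $\|v-v_i\|\le\sqrt{r(1-\lambda)}$. Since $(K_i)_n$ fixes $v_i$, we get $\|gv-v\|\le2b\sqrt{r(1-\lambda)}$ for all $g\in\Lambda_n$. Averaging over $g$ gives $1\le2b\sqrt{r(1-\lambda)}$. Together with (\ref{near}), this shows that $\lambda\to0$ uniformly. \qed

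\medskip

Thus the idempotents $e_{x,n}$ almost commute. If we give up self-adjointness, we can make them commute exactly without changing their images.

\subsection{Theorem.}\label{idem} Let $X$ be a finite set of pairs, stable under a finite subgroup $\Gamma$ of $G$. For every large $n$ there are idempotents $\ep_I\in\C G_n$, indexed by the subsets $I$ of $X$, with the following properties.

(a) $\sum_I\ep_I=1$, and $\ep_I\ep_{I'}=0$ for $I\ne I'$.

(b) $V^{x,n}=\bigoplus_{I\ni x}\ep_IV$ for every $G_n$-module $V$ and every $x\in X$.

(c) If $\ep_I\ne0$, then $y=\bigvee I$ exists, and $\ep_Ih=\chi_y(h)\ep_I$ for all $h\in H_y\cap\Gamma$.

Proof. Let $R=\C G_n$ be the left regular module, with its usual inner product. Each $R^{I,n}$ is a right ideal. So is the orthogonal complement $R_I$ of $\sum_{I\subsetneq I'\subseteq X}R^{I',n}$ in $R^{I,n}$. By descending induction,
$$R^{I,n}=\sum_{I'\supseteq I}R_{I'}.$$
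In particular $R=\sum_IR_I$.

Let $u\in R_I$ and $v\in R_{I'}$ with $I\ne I'$, say $x\in I'-I$. Since $e_{I\cup\{x\},n}u=0$, we have
$$\langle u,v\rangle=\langle(e_{x,n}e_{I,n}-e_{I\cup\{x\},n})u,v\rangle.$$
By Proposition \ref{angle} the norm of this operator tends to $0$. So for large $n$ we always have $|\langle u,v\rangle|\le2^{-|X|}\|u\|\|v\|$. Unit vectors taken from different $R_I$ then have a strictly diagonally dominant Gram matrix. Hence $R=\bigoplus_IR_I$.

Let $\ep_I$ be the component of $1$ in $R_I$. Then (a) holds and $R_I=\ep_IR$. The idempotents $\sum_{I\ni x}\ep_I$ and $e_{x,n}$ generate the same right ideal, which gives (b).

We may assume that $\Gamma\subseteq G_n$. For $h\in\Gamma$ we then have $hR_Ih^{-1}=R_{hI}$, so $h\ep_Ih^{-1}=\ep_{hI}$. Suppose that $\ep_I\ne0$. Since $\ep_I\in R^{I,n}$, it follows from \ref{pairs}(b) that $y=\bigvee I$ exists and that $h\ep_I=\chi_y(h)\ep_I$ for $h\in H_y\cap\Gamma$. For such $h$ the nonzero element $\ep_{hI}=\chi_y(h)\ep_Ih^{-1}$ lies in $R_I$. Hence $hI=I$, so $h$ commutes with $\ep_I$. This gives (c). \qed

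\subsection{Corollary.}\label{dist} (a) The $\fa_x$ generate a distributive lattice of left ideals of $\C G$.

(b) Let $0\ne w\in P_y[y]$, and let $z_1,\dots,z_r$ be pairs with $z_i\not\le y$. Then $bw\ne0$ for some $b\in\bigcap_i\fa_{z_i}$.

Proof. In the situation of Theorem \ref{idem} we have, for $x\in X$,
\begin{equation}\label{ideal}
\fa_x\cap\C G_n=\C G_n(1-e_{x,n})=\bigoplus_{I\not\ni x}\C G_n\ep_I.
\end{equation}
These subspaces generate a distributive lattice. Finite sums and intersections commute with increasing unions, so (a) follows.

Those pairs $y\vee z_i$ which exist have dimension greater than $\dim y$. By Lemma \ref{growth} and \ref{pairs}(a), we have $aw\ne0$ for some
$$a\in\bigcap_i(\fa_y+\fa_{z_i})=\fa_y+\bigcap_i\fa_{z_i}.$$
Since $\fa_yw=0$, this proves (b). \qed

\section{Detecting Submodules}

\subsection{} For any $G$-module $V$ and any pair $y$, define
$$\Phi_y(V)=V\Big/\Big(\sum_{z\not\le y}V^z+\sum_{h\in H_y}(h-\chi_y(h))V\Big),$$
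and let $\sigma_y:V\to\Phi_y(V)$ be the quotient map. The space $\Phi_y(V)$ is an $N(y)$-module on which $H_y$ acts by $\chi_y$, and it is functorial in $V$. We have $g\ker\sigma_y=\ker\sigma_{gy}$. For a submodule $M$ of $V$, the symbol $\sigma_y(M)$ always means its image in $\Phi_y(V)$.

\subsection{Theorem.}\label{detect} Let $M$ be a submodule of a $G$-module $V$, and let $v\in V$. If $\sigma_y(v)\in\sigma_y(M)$ for all pairs $y$, then $v\in M$.

Proof. Passing to $V/M$, we may assume that $M=0$. For each $y$ choose a finite set $Z_y$ of pairs $z\not\le y$ and a finite subset $C_y$ of $H_y$ such that
\begin{equation}\label{cert}
v\in\sum_{z\in Z_y}V^z+\sum_{h\in C_y}(h-\chi_y(h))V.
\end{equation}
Let $O_y$ be the set of pairs $y'\ge y$ such that $z\not\le y'$ for all $z\in Z_y$.

A pair $y'\ge y$ outside $O_y$ lies above one of the finitely many pairs $y\vee z$, $z\in Z_y$, and these have larger dimension than $y$. By descending induction on $\dim y$, the set of all pairs $y'\ge y$ is covered by finitely many of the sets $O_x$. Applying this to the trivial pair, we find a finite set $Y$ such that the $O_y$, $y\in Y$, cover all pairs.

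Choose a finite subgroup $\Gamma$ containing $C_y$ for all $y\in Y$, and a finite $\Gamma$-stable set $X$ containing $Z_y$ for all $y\in Y$. Take the idempotents of Theorem \ref{idem}. If $\ep_I\ne0$, then $\bigvee I\in O_y$ for some $y\in Y$. Then $I\cap Z_y=\emptyset$, so $\ep_I$ kills the first sum in (\ref{cert}) by \ref{idem}(b). It kills the second sum by \ref{idem}(c). Hence $v=\sum_I\ep_Iv=0$. \qed

\subsection{}\label{omega} Let $F=\ind_H^GV$ with $H$ closed and $V$ finite dimensional. Define
$$\Omega(H,V)=\{y\mid H_y\supseteq H^\circ,\ \text{and }\chi_y|_{H\cap H_y}\text{ occurs in }V\}.$$
The group $H$ acts on this set with finite orbits, since $H^\circ$ acts trivially. We say that $F$ is {\it of finite type} if $\Omega(H,V)$ is finite and all its elements are rigid.

By (\ref{eigen}) we have $\sum_{z\not\le y}F^z=\bigoplus_{z\not\le y}F[z]$. Decompose $F$ according to the double cosets $H_ygH$. The summand belonging to $g$ contributes nothing to $\Phi_y(F)$ unless $gH^\circ g^{-1}\subseteq H_y$. In that case it contributes the largest quotient of $g\otimes V$ on which $H_y\cap gHg^{-1}$ acts by $\chi_y$. Hence
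\begin{equation}\label{supp}
\sigma_y(g\otimes V)\ne0\quad\Longleftrightarrow\quad g^{-1}y\in\Omega(H,V).
\end{equation}
If $F$ is of finite type, then the elements $g$ satisfying (\ref{supp}) form finitely many cosets $H_yg$. So in that case every $\Phi_y(F)$ is finite dimensional, and $\Phi_y(F)=0$ for $y$ outside finitely many conjugacy classes.

\subsection{Proposition.}\label{hom} Let $y$ be rigid and $E\in\Irr(y)$. Let $M$ be a submodule of a $G$-module $F$.

(a) Taking $y$-components defines an injective map
$$\Hom_G(M,\Delta(y,E))\longrightarrow\Hom_{N(y)}(\sigma_y(M),E).$$

(b) Suppose that $F$ is a finite direct sum of induced modules of finite type. Then this map is bijective, and every homomorphism $M\to\Delta(y,E)$ extends to $F$.

Proof. (a) Let $\varphi:M\to\Delta(y,E)$ be a homomorphism, and let $v\in M$ satisfy $\sigma_y(v)=0$. We must show that the $y$-component $w$ of $\varphi(v)$ is zero. Choose $Z_y$ and $C_y$ as in (\ref{cert}), with $F$ in place of $V$. We may include in $Z_y$ all pairs $z\ne y$ at which $\varphi(v)$ has a nonzero component, since they are conjugate to $y$. Choose a finite group $\Gamma\supseteq C_y$ and a finite $\Gamma$-stable set $X\supseteq Z_y\cup\{y\}$. Put $I=\{x\in X\mid x\le y\}$, so that $\bigvee I=y$. For every large $n$, Theorem \ref{idem} gives $\ep_Iv=0$, and therefore $\ep_Iw=\ep_I\varphi(v)=0$.

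Suppose that $w\ne0$. By Corollary \ref{dist}(b) there is $b\in\bigcap_{x\in X-I}\fa_x$ with $bw\ne0$. Take $n$ so large that $b\in\C G_n$. By (\ref{ideal}), $b\ep_{I'}=0$ unless $I'\subseteq I$. By \ref{idem}(b), $\ep_{I'}w=0$ unless $I'\supseteq I$. So $bw=b\ep_Iw=0$, a contradiction.

Thus the map is well defined. It is injective because $G$ permutes the components of $\Delta(y,E)$ transitively.

(b) By semisimplicity, an $N(y)$-homomorphism $\sigma_y(M)\to E$ extends to an $N(y)$-homomorphism $\lambda:\Phi_y(F)\to E$. The formula
$$f\mapsto\sum_{g\in G/N(y)}g\otimes\lambda\sigma_y(g^{-1}f)$$
defines a homomorphism $F\to\Delta(y,E)$, the sum being finite by (\ref{supp}). Its $y$-component is $\lambda\sigma_y$. Both assertions follow from this and (a). \qed

\section{Composition Factors and Irreducibility}

\subsection{Lemma.}\label{socle} Let $y$ be rigid and $E\in\Irr(y)$. Regard $\Delta=\Delta(y,E)$ as a summand of $P_y$, as in \ref{grading}. For a finite set $Y$ of pairs $z>y$, let $\pi_Y:P_y\to\bigoplus_{z\in Y}P_z$ be the homomorphism sending $1_y$ to $(1_z)_z$.

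(a) $\Delta\cap\ker\pi_Y\ne0$ for every $Y$.

(b) Every nonzero submodule $M$ of $\Delta$ contains $\Delta\cap\ker\pi_Y$ for some $Y$.

Proof. Let $w\in E$ be the image of $1_y$ under the projection $P_y\to\Delta$. It is nonzero. The element $\pi_Y(w)$ is a finite sum of eigenvectors for pairs of dimension greater than $\dim y$. By Lemma \ref{growth} some $a\in\C G$ kills it and does not kill $w$. This proves (a).

The $y$-components of the elements of $M$ form a nonzero $N(y)$-submodule of $E$, hence all of $E$. So $M$ contains an element $f=w+f_1+\dots+f_r$ with $f_i\in\Delta[z_i]$, where the $z_i$ are conjugates of $y$ different from $y$. Let $Y$ consist of those $y\vee z_i$ which exist. Suppose that $a1_y\in\Delta\cap\ker\pi_Y$. Then $a1_y=aw$, and by \ref{pairs}(a) and Corollary \ref{dist}(a) we have
$$a\in\bigcap_i(\fa_y+\fa_{z_i})=\fa_y+\bigcap_i\fa_{z_i}.$$
Write $a=a'+b$ accordingly. Then $aw=bw=bf\in M$. \qed

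\subsection{}\label{simple} By Lemma \ref{socle}, any two nonzero submodules of $\Delta(y,E)$ have nonzero intersection. So the socle of $\Delta(y,E)$ is zero or irreducible. We denote it by $L(y,E)$. If the set $Y$ of all pairs $z>y$ is finite, then the lemma gives
\begin{equation}\label{kernel}
L(y,E)=\Delta(y,E)\cap\ker\pi_Y\ne0.
\end{equation}

(a) {\it Suppose that $L(y,E)\ne0$. Then $\Hom_G(L(y,E),\Delta(y',E'))$ has dimension $1$ if $(y',E')$ is conjugate to $(y,E)$, and is zero otherwise. In particular, $L(y,E)$ determines $(y,E)$ up to conjugacy.}

Indeed, suppose that this space is nonzero. By Proposition \ref{hom}(a) we have $\Phi_{y'}(\Delta(y,E))\ne0$, so $y'$ lies above a conjugate of $y$. Also $L(y,E)\simeq L(y',E')$, so the same holds with $y$ and $y'$ exchanged. We may therefore assume that $y=y'$. Now $\sigma_y(L(y,E))=E$, and Proposition \ref{hom}(a) gives the assertion.

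\subsection{Theorem.}\label{main} Let $H$ be a closed subgroup of $G$, let $V$ be a finite dimensional $H$-module, and put $F=\ind_H^GV$.

(a) $F$ is noetherian if and only if all pairs in $\Omega(H,V)$ are rigid.

(b) $F$ has finite length if and only if $\Omega(H,V)$ is finite and all its pairs are rigid.

(c) Suppose that $F$ has finite length. Then every composition factor is some $L(y,E)$ with $y\in\Omega(H,V)$ and $E\in\Irr(y)$. For any such $y$ and $E$, the number of composition factors isomorphic to $L(y,E)$ is
$$\dim\Hom_G(F,\Delta(y,E))=\sum_{g}\dim\Hom_{H\cap N(gy)}(V,{}^gE).$$
Here $g$ runs over representatives of the double cosets $HgN(y)$ with $gy\in\Omega(H,V)$.

Proof. Write $\Omega=\Omega(H,V)$. For $y\in\Omega$, the $H$-module $\C H1_y=\ind_{H\cap H_y}^H\chi_y$ is finite dimensional and has a constituent in common with $V$. So there is a nonzero homomorphism
\begin{equation}\label{phi}
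\varphi^y:F\to P_y\qquad\text{with}\qquad\varphi^y(V)\subseteq\sum_{h\in H}P_y[hy].
\end{equation}

(a) Suppose that $y\in\Omega$ is not rigid, and let $M$ be the image of $\varphi^y$. The $y$-components of the elements of $M$ form a nonzero $N(y)$-submodule of $P_y[y]$. By Lemma \ref{nonrigid} it contains an infinite direct sum $\bigoplus_iA_i$ of nonzero submodules. Choose $f_i\in M$ whose $y$-component $w_i$ is a nonzero element of $A_i$. By Corollary \ref{dist}(b) there is $b_i\in\C G$ with $b_if_i=b_iw_i\ne0$. So $M$ meets each of the submodules $\ind_{N(y)}^GA_i$, whose sum is direct. Hence $M$ and $F$ are not noetherian.

For the converse we prove the following assertion.

$(*)$ Let $M$ be a submodule of a finite direct sum of modules $P_x$ with $\dim x\ge j$. If $\sigma_y(M)=0$ for all nonrigid $y$, then $M$ is noetherian.

We use descending induction on $j$, the case $j>\dim G$ being trivial. The condition on $\sigma_y(M)$ is preserved by homomorphisms between such direct sums. Since $M$ embeds in the sum of its projections, we may assume that $M\subseteq P_x$. The map $\sigma_{gx}$ is the projection of $P_x$ onto $P_x[gx]$. So $M=0$ if $x$ is not rigid. If $x$ is rigid, we may project again and assume that $M\subseteq\Delta(x,E)$. Let $M'$ be a nonzero submodule of $M$. By Lemma \ref{socle}(b), $M/M'$ is a quotient of some $\pi_Y(M)$, which is noetherian by induction. Thus all proper quotients of $M$ are noetherian, and so is $M$.

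By Lemma \ref{closed}(b), $F$ is a summand of a finite direct sum of modules $P_x$. If all pairs in $\Omega$ are rigid, then $\Phi_y(F)=0$ for nonrigid $y$ by (\ref{supp}). So $(*)$ applies.

(b) Suppose that $F$ is of finite type. By Theorem \ref{detect} and \ref{omega}, a submodule of $F$ is determined by its images in finitely many finite dimensional spaces $\Phi_y(F)$. So $F$ has finite length.

Conversely, let $F$ have finite length. By (a) every $y\in\Omega$ is rigid. By (\ref{phi}), $F$ has a nonzero map to some $\Delta(y,E)$. The image contains an irreducible submodule, so $L(y,E)$ is a composition factor of $F$. By \ref{simple}(a), $\Omega$ therefore meets only finitely many conjugacy classes.

Fix $y\in\Omega$. The space $\Hom_G(F,P_y)$ is finite dimensional, again by \ref{simple}(a). Identify $P_{gy}$ with $P_y$ by $1_{gy}\mapsto g1_y$; this preserves components. When $y'$ runs over representatives of the $H$-orbits in $\Omega\cap Gy$, the maps $\varphi^{y'}$ are linearly independent by (\ref{phi}). So there are finitely many such orbits, and $\Omega$ is finite.

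(c) Let $M'\subset M$ be submodules of $F$ with $M/M'$ irreducible. By Theorem \ref{detect} we have $\sigma_y(M')\ne\sigma_y(M)$ for some $y$, which we may take in $\Omega$. By Proposition \ref{hom} there is a nonzero map $M\to\Delta(y,E)$ killing $M'$, for some $E$. So $M/M'\simeq L(y,E)$.

By the extension property in Proposition \ref{hom}(b), $\dim\Hom_G(-,\Delta(y,E))$ is additive along a composition series of $F$. By \ref{simple}(a) it counts the factors isomorphic to $L(y,E)$. Finally,
$$\Hom_G(F,\Delta(y,E))=\bigoplus_{HgN(y)}\Hom_H\big(V,\ind_{H\cap N(gy)}^H{}^gE\big).$$
A term vanishes unless $H\cap N(gy)$ has finite index in $H$, that is, unless $H^\circ\subseteq H_{gy}$. In that case it equals $\Hom_{H\cap N(gy)}(V,{}^gE)$, which vanishes unless $gy\in\Omega$. \qed

\subsection{Theorem.}\label{mackey} Let $H$ be a closed subgroup of $G$ and $V$ a finite dimensional $H$-module. Then $\ind_H^GV$ is irreducible if and only if the following three conditions hold.

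(1) $V$ is irreducible.

(2) $\Hom_{H\cap gHg^{-1}}(V,{}^gV)=0$ for all $g\in N_G(H^\circ)-H$.

(3) There is no closed connected subgroup $K\supsetneq H^\circ$ having a character whose restriction to $H\cap K$ occurs in $V$.

Proof. Put $F=\ind_H^GV$. The finite $H$-orbits in $G/H$ are those in $N_G(H^\circ)/H$. So, as in the last computation, (1) and (2) together say that $\End_G(F)=\C$.

Suppose that $F$ is irreducible. Then $\End_G(F)=\C$ by Theorem \ref{main}(c) and \ref{simple}(a). We saw that every $y\in\Omega(H,V)$ contributes a composition factor $L(y,E)$. So all these $y$ are conjugate. One of them has $H_y=H^\circ$, and (3) follows.

Conversely, assume (1), (2) and (3). Choose $x$ with $H_x=H^\circ$ and $V^x\ne0$. By Clifford theory, $V$ is induced from the irreducible $(H\cap N(x))$-module $V^x$. So $F=\ind_{N(x)}^GE$, where $E=\ind_{H\cap N(x)}^{N(x)}V^x$ is isomorphic to a cyclic submodule of $P_x[x]$. Since $\End_G(F)=\C$, the module $E$ is indecomposable. By Lemma \ref{nonrigid} the pair $x$ is rigid, and then $E$ is irreducible. By (3), $\Omega(H,V)$ is the $H$-orbit of $x$. By Theorem \ref{main} and Proposition \ref{hom}, the length of $F=\Delta(x,E)$ is
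$$\sum_{E'\in\Irr(x)}\dim\Hom_{N(x)}(E,E')=1.\qquad\qed$$

\subsection{Examples.} (1) Let $G$ be connected reductive and $\theta$ a character of a Borel subgroup $B$. Then $\Omega(B,\theta)$ corresponds to the parabolic subgroups $Q\supseteq B$ to which $\theta$ extends, and each of them contributes one composition factor. This recovers the result of [CD] for complex coefficients.

(2) Let $G$ be connected semisimple and let $H$ be a closed connected subgroup lying in no proper parabolic subgroup. By [LT], such a subgroup is semisimple, has finite centralizer, and lies in only finitely many closed subgroups. So $\C[G/H]$ has finite length. If moreover $H$ is maximal among the proper closed connected subgroups, then $\C[G/N_G(H)]$ has length $2$. Its augmentation submodule is then irreducible.

(3) Let $G=k^*\ltimes k^2$, with $k^*$ acting by scalars, and let $H=k^*$. The elements of $\Omega(H,1)$ correspond to the subspaces of $k^2$, and all are rigid. So $\C[G/H]$ is noetherian of infinite length. Its submodules are the invariant ideals studied in [PZ].

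\section{Gelfand-Graev Modules and $U$-stable Lines}

\subsection{} In this section and the next, $G$ is connected reductive. Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. Let $\Pi$ be the set of simple roots, and let $U_\alpha$ be the root subgroups. For $I\subseteq\Pi$ let $Q_I\supseteq B$ be the corresponding parabolic subgroup, and let $G_I$ be generated by the $U_{\pm\alpha}$, $\alpha\in I$. The group $G_I$ is perfect, and $T\cap G_I$ is generated by the $\alpha^\vee(k^*)$, $\alpha\in I$. The unipotent radical of a parabolic subgroup $Q$ is written $U_Q$.

Let $\psi$ be a character of $U$. It is trivial on $U_\alpha$ for every nonsimple positive root $\alpha$, since these subgroups lie in $[U,U]$ (apply [Ho] over large finite fields). Let $J$ be the set of $\alpha\in\Pi$ with $\psi|_{U_\alpha}\ne1$, and let $J^\perp$ be the set of simple roots orthogonal to all elements of $J$. A nontrivial character of $k$ is not fixed by any scalar $c\ne1$, because $(c-1)k=k$. So the stabilizer of $\psi$ in $T$ is
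$$T_\psi=\bigcap_{\alpha\in J}\ker\alpha.$$

For a character $\theta$ of $T_\psi$, put
$$I=I(\psi,\theta)=\{\alpha\in J^\perp\mid\theta\circ\alpha^\vee=1\},\qquad H(\psi,\theta)=(T_\psi G_I)\ltimes U_{Q_I}.$$
The character $\theta$ extends to $T_\psi G_I$. The restriction of $\psi$ to $U_{Q_I}$ is invariant under $T_\psi G_I$, since $\psi$ is trivial on $U_{Q_{I\cup J}}$ and $G_I$ commutes with $G_J$. So $H(\psi,\theta)$ has a unique character $\theta\psi$ extending both $\theta$ and $\psi$. Define
$$\mathcal G(\psi,\theta)=\ind_{H(\psi,\theta)}^G\theta\psi.$$

\subsection{Lemma.}\label{horo} Let $x=(U,\psi)$ and $y\ge x$. Then $H_y=SG_IU$ for a subtorus $S$ of $T_\psi$ and a subset $I$ of $J^\perp$. The group $T_\psi$ fixes $y$. If $gx\le y$, then $g\in H_yT_\psi$.

Proof. Write $K=H_y$. By the Borel-Tits theorem [BT2] there is a parabolic subgroup $Q\supseteq K$ with $R_u(K)\subseteq U_Q$. Since $U\subseteq K$, we have $Q=Q_I$ for some $I$, and $R_u(K)=U_Q$. The $K$-orbit of the base point of $Q/B$ is complete and has dimension $\dim U/U_Q=\dim Q/B$. So $K$ is transitive on $Q/B$ and contains all $Q$-conjugates of $U$. Hence $G_IU\subseteq K\subseteq TG_IU$, and $K=SG_IU$ with $S=(K\cap T)^\circ$.

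Since $\psi$ extends to $K$, we have $S\subseteq T_\psi$. In particular $\alpha^\vee(k^*)\subseteq T_\psi$ for $\alpha\in I$, which means that $I\subseteq J^\perp$. The group $T$ normalizes $K$, and a character of $K$ is determined by its restrictions to $S$ and $U$. So $T_\psi$ fixes $y$.

If $gx\le y$, then $gUg^{-1}$ is $K$-conjugate to $U$. So $g=ht$ with $h\in K$ and $t\in T$. Then $tx\le y$, whence $tx=x$ and $t\in T_\psi$. \qed

\subsection{Theorem.}\label{whit} (a) The modules $\mathcal G(\psi,\theta)$ are irreducible.

(b) Every irreducible $G$-module with a $U$-stable line is isomorphic to one of them.

(c) $\mathcal G(\psi,\theta)\simeq\mathcal G(\psi',\theta')$ if and only if $\psi'$ is $T$-conjugate to $\psi$ and $\theta'=\theta$.

Proof. (a) We apply Theorem \ref{mackey} to $H=H(\psi,\theta)$. The unipotent radical of $H^\circ$ is $U_{Q_I}$ with $I=I(\psi,\theta)$, so $N_G(H^\circ)=Q_I=TH$. An element of $T-T_\psi$ moves $\psi$. This gives condition (2). Let $y\in\Omega(H,\theta\psi)$, and write $H_y=SG_{I'}U$ as in Lemma \ref{horo}. For $\alpha\in I'$ we have $\theta\circ\alpha^\vee=\chi_y\circ\alpha^\vee=1$. So $I'\subseteq I$ and $H_y\subseteq H$. This gives condition (3).

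(b) Let $V$ be irreducible and $0\ne v\in V^x$, where $x=(U,\psi)$. By Theorem \ref{detect} we have $\sigma_y(v)\ne0$ for some $y$, and necessarily $y\ge x$. Put $K=H_yT_\psi$. By Lemma \ref{horo}, $\sigma_y(gv)=0$ for $g\notin K$. So $\sigma_y(v)$ generates $\Phi_y(V)$ as a $T_\psi$-module. This cyclic module has an irreducible quotient, which is one dimensional because $T_\psi$ is commutative and periodic [X, 1.4].

We obtain a character $\eta$ of $K$ and a $K$-homomorphism $\lambda:V\to\C_\eta$ such that $\lambda(v)=1$ and $\lambda(gv)=0$ for $g\notin K$. The formula
$$u\mapsto\sum_{g\in G/K}g\otimes\lambda(g^{-1}u)$$
then defines a surjection $V\to\ind_K^G\eta$. Let $\theta=\eta|_{T_\psi}$. As in (a), $K\subseteq H(\psi,\theta)$, and $\eta$ is the restriction of $\theta\psi$. So $V$ maps onto $\mathcal G(\psi,\theta)$.

(c) The fixed points of $U$ in $G/H$ form the set $TH/H=T/T_\psi$. So the $U$-stable lines of $\mathcal G(\psi,\theta)$ are the lines $\C(t\otimes1)$, $t\in T/T_\psi$. They afford the characters ${}^t\psi$, and $T_\psi$ acts on each of them by $\theta$. This proves necessity, and conjugation by $T$ gives sufficiency. \qed

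\medskip

For nondegenerate $\psi$, that is, for $J=\Pi$, the group $T_\psi$ is the centre $Z$ of $G$. We obtain the answer to the problem raised in [X, 4.2].

\subsection{Corollary.} Let $\psi$ be nondegenerate. Then $\ind_{ZU}^G\theta\psi$ is irreducible for every character $\theta$ of $Z$. If $G$ is semisimple, then the Gelfand-Graev module $\ind_U^G\psi$ is the direct sum of $|Z|$ pairwise nonisomorphic irreducible modules. In particular it is irreducible when $G$ is adjoint.

\subsection{Proposition.}\label{unip} Let $x$ be a rigid pair with $H_x$ unipotent. Then $\Delta(x,E)$ is irreducible for all $E\in\Irr(x)$, so $P_x$ is semisimple.

Proof. By (\ref{kernel}) it suffices to show that there is no $y>x$. Given such a $y$, let $U'$ be a maximal connected unipotent subgroup of $H_y$ containing $H_x$. If $U'\ne H_x$, then $\dim N_{U'}(H_x)>\dim H_x$, since $U'$ is nilpotent. If $U'=H_x$, then $H_x$ is normal in a Borel subgroup of $H_y$. This Borel subgroup is larger than $H_x$, since a connected group with a nilpotent Borel subgroup is equal to that subgroup. In both cases the normalizer of $H_x$ in $H_y$ has larger dimension than $H_x$. It fixes $x$, which contradicts rigidity. \qed

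\medskip

{\bf Example.} Let $G$ be semisimple and $p$ large. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e$ distinguished, and let $Q=LU_Q$ be the associated parabolic subgroup (see [C, Ch.~5]). Compose the map $U_Q\to\mathfrak g_2$, the Killing pairing with $f$, and a nontrivial character of $k$. This gives a character $\chi$ of $U_Q$, as in Kawanaka's construction [K]. Its stabilizer in $L$ is the finite group $C_L(f)\simeq C_G(e)/C_G(e)^\circ$. So the irreducible summands of $\ind_{U_Q}^G\chi$ are indexed by the irreducible $G$-equivariant local systems on the orbit of $e$.

\section{Modules with a $T$-stable Line}

\subsection{}\label{torus} Let $N_T=N_G(T)$ and $W=N_T/T$. We recall the structure of a closed connected subgroup $K\supseteq T$ (see [Bo, 13.20] and [BT1, \S3]). It is generated by $T$ and the root subgroups it contains. We have $K=M_K\ltimes R_u(K)$, where the reductive group $M_K$ is generated by $T$ and those $U_\alpha$ for which both $U_\alpha$ and $U_{-\alpha}$ lie in $K$. The group $W_K=(K\cap N_T)/T$ is the Weyl group of $M_K$.

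In particular there are finitely many such $K$. By the conjugacy of maximal tori, $N_G(K)\subseteq KN_T$, so $N_G(K)/K$ is finite. A character of $K$ is trivial on the root subgroups, since $[T,U_\alpha]=U_\alpha$. So it is determined by its restriction to $T$. Theorem \ref{main} now gives the following result.

\subsection{Proposition.}\label{maxrank} If $H$ is a closed subgroup containing $T$, then $\ind_H^GV$ has finite length for every finite dimensional $V$. The composition factors of $\ind_T^G\theta$ are the $L(y,E)$ with $y\ge(T,\theta)$ and $E\in\Irr(y)$. The multiplicity of $L(y,E)$ is $\dim E$ times the number of conjugates of $y$ lying above $(T,\theta)$.

\subsection{} Not all of these factors have a $T$-stable line. To decide which do, we describe $\Irr(y)$ in terms of $W$.

Let $W_\theta$ be the stabilizer of $\theta$ in $W$, and let $\Lambda$ be the group of cocharacters $\lambda$ of $T$ with $\theta\circ\lambda=1$. Since $k^*$ is divisible, $X_*(T)/\Lambda$ is torsion free. An element $w$ fixes $\theta$ if and only if $(w-1)X_*(T)\subseteq\Lambda$. So $W_\theta$ is the pointwise stabilizer of $\Lambda^\perp\subseteq X^*(T)\otimes\mathbb Q$. It is therefore generated by the reflections it contains, and these are the $s_\alpha$ with $\alpha^\vee\in\Lambda$. These roots $\alpha$ are the roots of a Levi subgroup $G_\theta\supseteq T$ with Weyl group $W_\theta$, and $\theta$ extends uniquely to a character $\tilde\theta$ of $G_\theta$.

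Let $y=(K,\chi)\ge(T,\theta)$. Then $M_K\subseteq G_\theta$, and $\chi=\tilde\theta$ on $M_K$. Let $W_y$ be the stabilizer of $K$ in $W_\theta$. We have
$$N(y)=K(N(y)\cap N_T),\qquad N(y)/K=W_y/W_K.$$
Denote this finite group by $A_y$. The character $\chi$ extends to a character $\tilde\chi$ of $N(y)$ which equals $\tilde\theta$ on $N(y)\cap N_T$. So $\Irr(y)$ consists of the modules $\tilde\chi\otimes\rho$, where $\rho$ is an irreducible representation of $A_y$. We write $\Delta(y,\rho)$ and $L(y,\rho)$ accordingly. Finally put
$$C(y)=\ker\Big(\C[W_\theta/W_K]\longrightarrow\bigoplus_{z>y}\C[W_\theta/W_{H_z}]\Big),$$
the maps being the natural projections. Since $W_y$ permutes the pairs $z>y$, the group $A_y$ acts on $C(y)$ by right translations.

\subsection{Theorem.}\label{weight} (a) For $y\ge(T,\theta)$, the dimension of the $\theta$-eigenspace of $T$ in $L(y,\rho)$ is the multiplicity of $\rho$ in $C(y)$. Every character of $T$ with an eigenvector in $L(y,\rho)$ is $W$-conjugate to $\theta$.

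(b) The irreducible $G$-modules with a $T$-stable line are exactly the $L(y,\rho)$ for which $H_y\supseteq T$ and $\rho$ occurs in $C(y)$. Two of them are isomorphic if and only if their parameters $(y,\rho)$ are $W$-conjugate.

(c) $C(y)\ne0$ if and only if $H_y=MU_Q$, where $Q$ is a parabolic subgroup with Levi subgroup $L\supseteq T$, and $M$ is a connected reductive subgroup of $L$ which contains $T$ and has the same semisimple rank as $L$.

Proof. Write $y=(K,\chi)$, and let $Y$ be the set of all $z>y$.

(a) The $T$-fixed points of $G/K$ are the cosets $nK$ with $n\in N_T$. This gives the second assertion. It also identifies the $\theta$-eigenspace of $P_y$ with $\C[W_\theta/W_K]$, through the vectors $\tilde\theta(n)^{-1}n1_y$ with $n\in N_T\cap G_\theta$. The same holds for each $P_z$, $z\in Y$. So the $\theta$-eigenspace of $\ker\pi_Y$ is $C(y)$.

The $G$-automorphisms $1_y\mapsto\tilde\chi(n)n^{-1}1_y$, $n\in N(y)$, give an action of $A_y$ on $P_y$. It preserves $\ker\pi_Y$, and it induces the right translations on $\C[W_\theta/W_K]$. As $G\times A_y$-modules,
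$$P_y=\bigoplus_\rho\Delta(y,\rho)\otimes\rho^*,\qquad\ker\pi_Y=\bigoplus_\rho L(y,\rho)\otimes\rho^*,$$
the second equality by (\ref{kernel}). So the required dimension is the multiplicity of $\rho^*$ in $C(y)$. It equals that of $\rho$, because $C(y)$ is defined over $\mathbb Q$.

(b) An irreducible module with a $T$-stable line is a quotient of some $\ind_T^G\theta$. So the first assertion follows from Proposition \ref{maxrank} and (a). The second follows from \ref{simple}(a) and the conjugacy of the maximal tori of $H_y$.

(c) We claim that $C(y)\ne0$ if and only if

$(*)$ $W_{H_z}\ne W_K$ for all $z>y$.

If $(*)$ fails, then one of the projections defining $C(y)$ is injective, so $C(y)=0$. Assume $(*)$. If $C(y)$ were zero, then every $W_\theta$-module $\tau$ would satisfy $\tau^{W_K}=\sum_{z>y}\tau^{W_{H_z}}$. Following Macdonald [M], let $j$ be the number of reflections in $W_K$, and let $\tau$ be the space of homogeneous polynomials of degree $j$ on $X_*(T)\otimes\C$, twisted by the sign character. The product of the positive roots of $M_K$ is a nonzero element of $\tau^{W_K}$. An element of $\tau^{W_{H_z}}$ is divisible by more than $j$ pairwise nonproportional roots, so it is zero. This proves the claim.

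Put $M=M_K$. The roots of $R_u(K)$ lie in a positive system and are permuted by $W_K$. By averaging we find a $W_K$-invariant rational cocharacter which is positive on all of them. Choose it in general position among such cocharacters. It then vanishes exactly on those roots which lie in the span of the roots of $M$. So it defines a parabolic subgroup $Q=LU_Q$ such that $R_u(K)\subseteq U_Q$, and $M\subseteq L$ has the same semisimple rank as $L$. The character $\chi$ extends to $MU_Q$, which has the same Weyl group as $K$. Hence $(*)$ implies $K=MU_Q$.

Conversely, let $K=MU_Q$ be as in the statement, and let $K'\supseteq K$ be closed and connected with $W_{K'}=W_K$. Then $M_{K'}=M$. The sum of those roots of $R_u(K')$ which are roots of $L$ is $W_K$-invariant and lies in the span of the roots of $M$. So it is zero. As these roots lie in a positive system, there are none. Nor can $R_u(K')$ have a root opposite to a root of $U_Q$. So $K'=K$, and $(*)$ holds. \qed

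\subsection{Corollary.} Every irreducible $G$-module with a $T$-stable line is a composition factor of some $\ind_B^G\theta$ if and only if all simple factors of $G$ have type $A$.

Proof. By Theorem \ref{main} and \ref{simple}(a), $L(y,\rho)$ is such a composition factor if and only if $H_y$ is parabolic. In type $A$ there are no proper root subsystems of full rank, so $M=L$ in Theorem \ref{weight}(c). Every other irreducible root system has a proper closed subsystem of full rank, by the theorem of Borel and de Siebenthal. So if $G$ has a factor of another type, then it has a proper connected reductive subgroup $M\supseteq T$ of full semisimple rank. The pair $y=(M,1)$ has $C(y)\ne0$. \qed

\medskip

For instance, let $G=Sp_4$ and $M=SL_2\times SL_2$. The nontrivial character of $N_G(M)/M$ induces an irreducible $G$-module. It has a $T$-fixed vector and does not come from the principal series.

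\subsection{Corollary.}\label{tensor} Let $V$ and $V'$ be $G$-modules generated by finitely many $T$-eigenvectors. Suppose that each composition factor of $V$ or $V'$ is a composition factor of some $\ind_B^G\theta$. Then $V\otimes V'$ has finite length. Every character of $T$ with an eigenvector in a composition factor of $V\otimes V'$ has an eigenvector in $V\otimes V'$.

Proof. Call the orbit $W\theta$ the {\it type} of $L(y,\rho)$ when $y\ge(T,\theta)$. By \ref{simple}(a) it depends only on the isomorphism class. By Proposition \ref{maxrank}, $V$ has finite length, and the type of each composition factor consists of characters with an eigenvector in $V$. The same holds for $V'$. So $V\otimes V'$ has a finite filtration by subquotients of modules
$$\ind_B^G\lambda\otimes\ind_B^G\mu\simeq\bigoplus_{w\in W}\ind_{B\cap wBw^{-1}}^G(\lambda\cdot{}^w\mu),$$
where $\lambda$ and $\mu$ are characters of $T$ with eigenvectors in $V$ and $V'$ respectively. The summand indexed by $w$ has finite length, and its composition factors have type $W(\lambda\cdot{}^w\mu)$. Every character in this orbit has an eigenvector in $V\otimes V'$. Now apply Theorem \ref{weight}(a). \qed

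\medskip

By [D2], the objects of Dong's category $\mathcal X(G)$ satisfy the hypotheses of Corollary \ref{tensor}. Let $V$, $V'$ and $V''$ be such objects, with $V''$ irreducible. It follows that $\Hom_G(V\otimes V',V'')$ is finite dimensional, and that it vanishes when $V\otimes V'$ and $V''$ have no eigencharacter of $T$ in common. These statements are Conjectures 3.1 and 3.2 of [D3] for complex coefficients. They were proved there for $SL_2$.

\section{Unitary Representations}

\subsection{} Let $G$ again be arbitrary, and regard it as a discrete group. For a unitary representation $\cH$ of $G$, let $p_x$ be the orthogonal projection onto $\cH^x$. Let $\cH[x]$ be the orthogonal complement of $\sum_{y>x}\cH^y$ in $\cH^x$.

Let $E$ be a unitary representation of $N(x)$ on which $H_x$ acts by $\chi_x$. We call $E$ {\it pure} if no closed connected subgroup $K$ with $H_x\subsetneq K\subseteq N(x)$ has an eigenvector in $E$.

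\subsection{Theorem.} (a) In every unitary representation $\cH$ of $G$ the projections $p_x$ commute, and $\cH$ is the Hilbert direct sum of the spaces $\cH[x]$.

(b) Unitary induction from $N(x)$ gives a bijection from the conjugacy classes of couples $(x,E)$, with $E$ irreducible and pure, to the equivalence classes of irreducible unitary representations of $G$.

Proof. (a) The projections $e_{x,n}$ decrease strongly to $p_x$. By Proposition \ref{angle}, $p_zp_x$ is the projection onto $\cH^z\cap\cH^x$. This space is $\cH^{x\vee z}$ if $x\vee z$ exists, and is zero otherwise. Hence $p_z$ kills $\cH[x]$ when $z\not\le x$, and the spaces $\cH[x]$ are pairwise orthogonal. By descending induction on $\dim x$, the space $\cH^x$ is the Hilbert sum of the $\cH[y]$ with $y\ge x$. Now take the trivial pair for $x$.

(b) If $\cH$ is irreducible, then the pairs $x$ with $\cH[x]\ne0$ form one conjugacy class. So $\cH$ is induced from the $N(x)$-module $\cH[x]$, which is irreducible and pure.

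Conversely, let $\cH$ be induced from an irreducible pure $E$, and let $v\in\cH^y$ with $y>x$. We show that the component of $v$ in $E$ is zero. If $H_y\subseteq N(x)$, this follows from purity. Otherwise the $H_y$-orbit of the base point of $G/N(x)$ is infinite, by Lemma \ref{closed}(a). The components of $v$ along this orbit have equal norms, so they vanish.

Thus $gE\subseteq\cH[gx]$ for all $g$, and equality holds because the spaces $gE$ span a dense subspace. Intertwining operators preserve the spaces $\cH[z]$. So $\cH$ is irreducible, and it determines $(x,E)$ up to conjugacy. \qed

\section{Further Questions}

1. The proof of Proposition \ref{angle} uses positivity, so it requires coefficients of characteristic $0$. The statement of Theorem \ref{detect} makes sense over any field. Is it true in characteristic different from $0$ and $p$?

2. We have not classified all irreducible $G$-modules, which is the first problem of [X, \S5]. The results above give no construction of the irreducible subquotients of $P_x$ when $x$ is not rigid, and for the trivial pair these include every irreducible module. Is there an algebraic form of the reduction to pure representations in Section 7?

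\end{document}
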